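# Strip shrinking with one derivative: a short proof of the geometric composition theorem for quilt invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrheim and Woodward showed that relative quilt invariants are unchanged when a strip is replaced by the embedded composition of its two seam conditions. We give a short proof of this theorem, including the underlying bijection of moduli spaces. It takes place in ordinary $W^{1,p}$ spaces with $p$ slightly larger than 2. Every estimate that must be uniform in the width of the strip involves only first derivatives.

## 1. Introduction

Let $S$ be a quilted surface with strip-like ends. Suppose that one patch is a strip labelled $M_1$, with seam conditions $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$. One side may be a true boundary, in which case $M_0$ or $M_2$ is a point. Put
$$P=L_{01}\times L_{12},\qquad \Gamma=P\cap(M_0\times\Delta_{M_1}\times M_2).$$
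The composition is *embedded* if this intersection is transverse and $\Gamma$ projects diffeomorphically onto a submanifold $L_{02}\subset M_0^-\times M_2$. Let $S'$ be the quilt obtained by replacing the strip with a seam labelled $L_{02}$.

**Theorem 1** ([WW1, Theorem 5.1]). *Assume that the targets are monotone with a common constant $\tau\ge0$, and are compact or, if $\tau=0$, of bounded geometry. Assume that the Lagrangians of $S$ are compact, oriented and monotone, with minimal Maslov number at least 3, and that the labelling of $S$ is monotone. If $L_{02}$ is embedded, the canonical bijections of generators induce isomorphisms $\Psi_e:HF(\underline L_e)\to HF(\underline L'_e)$ at all ends, and*
$$\Phi_{S'}\circ\bigotimes_{e\in\mathcal E_-}\Psi_e=\Big(\bigotimes_{e\in\mathcal E_+}\Psi_e\Big)\circ\Phi_S\,[nd].$$
*Here $2n=\dim M_1$, and $d+1$ is the number of outgoing ends of the strip.*

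As in [WW1], coefficients are in $\mathbb Z/2$. The relative spin hypothesis stated there serves only to define signs. These are deferred to a separate paper in [WW1] and are not treated here.

### Previous proofs

The proof sketched in [WW1] rests on the strip-shrinking analysis of [WW2], which uses width-independent $H^2\cap W^{1,4}$ estimates. That analysis requires almost complex structures that are constant near the seams. As [WW1] notes, the resulting gap is closed by Bottman [B], who uses a special connection to obtain uniform higher-order estimates. Bottman and Wehrheim extended this approach to immersed compositions [BW1] and to non-transverse moduli spaces [BW2].

Lekili and Lipyanskiy [LL] avoid shrinking by counting quilts with a Morse–Bott "Y-end". They obtain an isomorphism of Floer groups, but do not show that it is induced by the bijection of generators, and their theorems do not concern relative invariants. Cazassus [C] identifies the two isomorphisms in a related setting, using [B] and [BW1]. Fukaya [F] develops the Y-diagram in great generality using Kuranishi structures.

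### What is new

We prove the full chain-level statement, Theorem 2 below, with no condition on the almost complex structures near the seams. From [WW2] we keep the outline: an implicit function theorem near a lifted solution, and compactness by loss of energy. Three short arguments replace the analysis of [WW2] and [B].

1. **A pointwise chart (§3).** One substitution makes all seam conditions linear and decouples the thin strip from its neighbours. The usual quadratic estimates then hold uniformly.
2. **An $L^2$ estimate suffices (§4).** Stokes' theorem and duality give a uniform $L^2$ estimate. Interpolation, in the manner of Bojarski and Meyers [M], extends it to some $p>2$.
3. **An isoperimetric inequality (§5).** Filling short loops gives a reverse Hölder inequality, as in Gehring's work [G]. This yields energy quantization and convergence at once.

We need no width-weighted norms, uniform second-derivative or decay estimates, analysis of figure eight bubbles, or Morse–Bott theory. Theorem 2 uses no result of the papers on quilts cited above. To deduce Theorem 1 we use only that its objects are well defined, which its statement presupposes.

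## 2. Setting

### Maps, energy and monotonicity

We treat a true boundary as a seam with a point as the target on the other side. A noncompact target is, as in [WW1, (M2)], the interior of a compact manifold with corners to which the data extend and whose boundary solutions cannot touch [Se, §7]. We may therefore regard all targets as compact submanifolds of Euclidean space.

The *data* consist of domain-dependent compatible almost complex structures $J$ and Hamiltonian one-forms $K$ vanishing along the seams. Both are translation invariant on the ends. Let $Y$ be the vector field of $K$, so that $\omega(\cdot,Y)=d_MK$.

A *map* is a tuple $w$ of maps of the patches that satisfies the seam conditions and converges exponentially to generators at the ends. It is a *solution* if $(dw-Y)^{0,1}=0$. Put
$$E(w)=\tfrac12\int|dw-Y|^2,\qquad A(w)=\int w^*\omega-d(K(w)).$$
The difference $A(w)-\int w^*\omega$ depends only on the limits of $w$. Solutions satisfy the energy identity
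$$E(w)=A(w)+\int R(w),\tag{1}$$
where the curvature term $R$ is bounded and vanishes on the ends [MS, §8.1].

Monotonicity of the labelling means that every quilted map from the double of $S$ has area $\tau/2$ times its Maslov index, and likewise for the translation-invariant quilt over each end. These Maslov indices are even because the Lagrangians are oriented. Two maps $w,w'$ with the same limits form a map from the double, so
$$A(w)-A(w')=\tfrac\tau2(\operatorname{ind}w-\operatorname{ind}w'),\qquad \operatorname{ind}w-\operatorname{ind}w'\in2\mathbb Z.\tag{2}$$

### Standard tools

Folding along a seam turns it into a Lagrangian boundary condition. We use the following textbook facts, (F1) and (F2) only on *fixed* domains [MS, Sa, Se].

**(F1)** A Cauchy–Riemann operator with Lagrangian boundary conditions and nondegenerate ends is Fredholm $W^{1,r}\to L^r$ for $1<r<\infty$. Its index, its kernel, and its inverse when it exists do not depend on $r$. If it is invertible, so is its formal adjoint. The index is homotopy invariant and additive under concatenation. A translation-invariant operator of this kind is invertible.

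**(F2)** Solutions of class $W^{1,p}_{\rm loc}$, $p>2$, are smooth. Finite-energy solutions extend over interior and boundary punctures. At a nondegenerate end, a solution that has finite energy, or tends uniformly to a generator, converges exponentially to a generator.

**(F3)** (Gehring's lemma, in the local form of [Gi, Ch. V].) Let $Q_0\subset\mathbb R^2$ be a square and $0\le h\in L^2(Q_0)$. Suppose that $\operatorname{avg}_Qh^2\le C_0(\operatorname{avg}_{2Q}h)^2$ for all squares $Q$ with $2Q\subset Q_0$. Then there are $q>2$ and $C$, depending only on $C_0$, such that
$$(\operatorname{avg}_{Q_0/2}h^q)^{1/q}\le C(\operatorname{avg}_{Q_0}h^2)^{1/2}.$$
Squares are parallel to the axes, and their multiples are concentric.

### The chain-level statement

We treat two cases together:

- $k=0$: $\Sigma_0$ is any quilt with data.
- $k=1$: $\Sigma_0$ and its data are translation invariant, so solutions are Floer trajectories. "Constant" will mean translation invariant.

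Call the data *regular* if the ends are nondegenerate and the linearized operator is onto at all solutions of index at most $k$, and at all Floer trajectories of index at most 1 over the ends. Solutions then have index at least 0, and nonconstant trajectories have index at least 1.

Mark finitely many noncompact seams of $\Sigma_0$, each labelled by an embedded composition. Assume that they have disjoint holomorphic collars $\mathbb R\times(-\rho,\rho)$, whose coordinate $s+it$ agrees with the coordinates on the ends up to sign and translation. All constructions are local to a seam, so our notation shows only one.

Let $\Sigma_\delta$ be obtained by inserting a *thin strip* $\mathbb R\times[0,2\delta]$ at each marked seam. Label it $M_1$, and give it $K=0$ and a fixed compatible $J_1$. For a map $u$ on $\Sigma_0$, embeddedness gives a unique path $m$ in $M_1$ with
$$(u_0(s,0),m(s),m(s),u_2(s,0))\in\Gamma .$$
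The *lift* $\hat u$ is the map on $\Sigma_\delta$ equal to $m(s)$ on the thin strip and to $u$ elsewhere. Lifting also gives the canonical bijection of generators.

Let $\mathcal M_\delta$ be the set of solutions of index $k$ on $\Sigma_\delta$, taken modulo translation if $k=1$.

**Theorem 2.** *Suppose that the data on $\Sigma_0$ are regular, and that (2) holds on $\Sigma_\delta$ and over its ends for $\delta>0$. Then for all small $\delta>0$ the data on $\Sigma_\delta$ are regular, and there is a bijection of finite sets $\mathcal M_0\to\mathcal M_\delta$ that preserves limits.*

Below, all constants are independent of $\delta$.

## 3. A chart with linear seam conditions

Fix a smooth map $u$ on $\Sigma_0$, and let $\xi\mapsto\exp_u\xi$ be the usual chart. It is defined near each folded seam by domain-dependent metrics that make the Lagrangian totally geodesic along the seam and split outside a collar. Thus $\exp_u\xi$ satisfies a seam condition exactly when the small section $\xi$ satisfies its linearization. Let $X^r$ be the space of $W^{1,r}$ sections satisfying all the linearized conditions, and let $D:X^r\to L^r$ be the linearized operator.

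Fold the marked collar to the map $(u_0(s,-t),u_2(s,t))$ into $M_0^-\times M_2$, for $0\le t<\rho$. Choose a unitary frame along it in which $TL_{02}$ is the real subspace at $t=0$. Write $\xi=x+iy$, so that the linearized condition is $y(s,0)=0$.

Choose a unitary frame of $m^*TM_1$. We take both frames to converge exponentially at the ends. Write a map $v$ of the thin strip, close to $m$, as
$$v(s,t)=\exp_{m(s)}\frac{a+b}{\sqrt2},\qquad v(s,2\delta-t)=\exp_{m(s)}\frac{a-b}{\sqrt2}\qquad(0\le t\le\delta),$$
where $a,b$ are functions of $(s,t)$. The two halves match when $b(s,\delta)=0$.

At $t=0$, the variables $(x,y,a,b)$ are local coordinates on $M_0^-\times M_1\times M_1^-\times M_2$. The Lagrangian $P$ meets $\{b=0\}$ transversally in $\Gamma$, on which $y=0$ and $x$ is a coordinate system. Hence $(x,b)$ are coordinates on $P$, and locally
$$P=\{y=f_s(x,b),\ a=g_s(x,b)\},\qquad f_s(x,0)=0,\quad g_s(0,0)=0 .$$
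By convergence at the ends, $f$ and $g$ are defined on a ball independent of $s$ and have bounded derivatives in all variables.

Let $X^r_\delta$ be the space of pairs $\zeta=(\xi,\eta)$ with
$$\xi\in X^r,\qquad \eta=(a,b)\in W^{1,r}(\mathbb R\times[0,\delta]),\qquad a|_{t=0}=0,\quad b|_{t=\delta}=0,$$
equipped with the ordinary norm $\|\cdot\|_{1,r}$. Each of $a,b$ vanishes on one side of the strip. Integration in $t$, and the Sobolev inequality on squares of side $\delta$, give
$$\|\eta\|_r\le C\delta\|\nabla\eta\|_r,\qquad \int|b(s,0)|^2ds\le\delta\|\nabla\eta\|_2^2,\qquad \|\eta\|_\infty\le C\delta^{1-2/p}\|\nabla\eta\|_p\tag{3}$$
for $p>2$. In particular $\|\zeta\|_\infty\le C\|\zeta\|_{1,p}$.

For uniformly small $\zeta\in X^p_\delta$, let $w_\zeta$ be the map on $\Sigma_\delta$ with coordinates
$$\Theta(\zeta)=\big(\xi+if_s(x,b),\ a+g_s(x,b),\ b\big)\qquad\text{for }0\le t\le\delta,$$
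and with coordinate $\xi$ elsewhere. **All functions in this formula are evaluated at the same point $(s,t)$.** No boundary values are extended inwards, so no derivatives are lost.

The two definitions agree at $t=\delta$, because there $b=0$ and $f_s(x,0)=0$. At $t=0$, the conditions $y=a=0$ say precisely that $\Theta(\zeta)\in P$. The substitution preserves $x$ and $b$, so it is inverted by subtracting $f$ and $g$. Thus every map uniformly close to $\hat u$, with the same limits, equals $w_\zeta$ for a unique small $\zeta\in X_\delta^p$. Moreover, $\|\zeta\|_\infty$ is comparable to $\sup|w_\zeta-\hat u|$, uniformly in $\delta$.

Identify the bundles of $(0,1)$-forms by parallel transport. In folded local coordinates, the equation for $w_\zeta$ becomes
$$\mathcal F_\delta(\zeta)=\mathcal A(\cdot,\zeta)\nabla\zeta+\mathcal B(\cdot,\zeta)=0.\tag{4}$$
There is one formula for $\mathcal A,\mathcal B$ on $\{t<\delta\}$ and another elsewhere. Neither depends on $\delta$, and both have bounded derivatives.

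The linearization at $0$ is $D_\delta=(D\oplus D')\theta$, where
$$\theta(\xi,a,b)=d\Theta(0)(\xi,a,b)=(\xi+i\varphi b,\ a+\gamma x+\gamma'b,\ b).$$
Here $\varphi,\gamma,\gamma'$ are real-linear maps depending on $s$, bounded together with their derivatives, and $D$ acts as a differential operator. The operator $D'$ differs from
$$\bar\partial(a,b)=(\partial_sa+i\partial_tb,\ \partial_sb+i\partial_ta)$$
by a term of order zero that decays at the ends.

The operator $\bar\partial$ is the Cauchy–Riemann operator for $J(a,b)=(ib,ia)$, and $\{a=0\}$, $\{b=0\}$ are transverse Lagrangians. By (F1) it is invertible for $\delta=1$. Rescaling and (3) show that it is invertible for all $\delta\le1$, with
$$\|\eta\|_{1,r}\le C_r\|\bar\partial\eta\|_r.\tag{5}$$

**Lemma 3.** *The ends of $\Sigma_\delta$ are nondegenerate, $A(\hat u)=A(u)$, and $\operatorname{ind}\hat u=\operatorname{ind}u$.*

*Proof.* The thin strip contributes no area to $\hat u$. For $0\le\epsilon\le1$ define $\theta_\epsilon$ by replacing $(\varphi,\gamma,\gamma')$ with $(\epsilon\varphi,\epsilon\gamma,\epsilon^2\gamma')$. It identifies $X^r_\delta$ with the space of sections whose boundary condition at $t=0$ is
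$$\Lambda_\epsilon=\{y=\epsilon\varphi b,\ a=\epsilon\gamma x+\epsilon^2\gamma'b\}.$$
For $\epsilon>0$ this is the image of $TP$ under the symplectic map $(a,b)\mapsto(\epsilon a,b/\epsilon)$. So every $\Lambda_\epsilon$ is Lagrangian.

Consider an element of the kernel of the asymptotic operator at an end, with this boundary condition. Its components $a,b$ are constant in $t$, and $b(\delta)=0$, so $b=0$. Then $y(0)=0$, so $\xi=0$ by nondegeneracy on $\Sigma_0$. Finally $a=0$.

Thus the ends are nondegenerate for all $\epsilon$, and $(D\oplus D')\theta_\epsilon$ is a continuous path of Fredholm operators. At $\epsilon=0$ it is a compact perturbation of $D\oplus\bar\partial$, whose index is $\operatorname{ind}u$. ∎

Stretching the thin strip changes neither $A$ nor the index. By Lemma 3, **(2) therefore holds for maps on $\Sigma_\delta$ and $\Sigma_{\delta'}$ with the same limits, for any $\delta,\delta'\ge0$.**

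## 4. Solutions near a lift

Let $u$ be a solution of index $k$ on $\Sigma_0$. If $k=1$, choose a smooth section $\beta$, compactly supported away from the seams, such that $\lambda=\langle\beta,\cdot\rangle_{L^2}$ is nonzero on $\partial_su$. Append $\lambda(\xi)$ as an extra component to $D$, $D_\delta$ and $\mathcal F_\delta$. The target $L^r\oplus\mathbb R$ is again an $L^r$ space, with one extra point mass.

In both cases $D$ is now invertible. For small $\delta$ we still have $D_\delta=(D\oplus D')\theta$, and this operator has index 0.

**Proposition 4.** *There is $p>2$ such that $D_\delta:X^p_\delta\to L^p$ has a uniformly bounded inverse for all small $\delta$.*

*Proof.* **Step 1: Stokes' theorem.** Put $\tilde\zeta=\theta\zeta$. Its $W^{1,2}$ norm is uniformly equivalent to that of $\zeta$. In a unitary frame,
$$|\nabla\tilde\zeta|^2\,ds\wedge dt=|\partial_s\tilde\zeta+J\partial_t\tilde\zeta|^2\,ds\wedge dt+d\big(\omega(\tilde\zeta,\nabla\tilde\zeta)\big).$$
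For a unitary connection the same identity holds globally, up to a term $O(|\tilde\zeta|^2)$. Integrate it over the patches of $\Sigma_0$ and the folded thin strip.

The boundary term of the thin strip at $t=\delta$ vanishes, because $\{b=0\}$ is a constant Lagrangian. Along each folded seam, including $t=0$, the section $\tilde\zeta$ lies in a Lagrangian subbundle with bounded derivative. Hence $|\omega(\tilde\zeta,\nabla_s\tilde\zeta)|\le C|\tilde\zeta|^2$ there. Since $a(s,0)=0$, we obtain
$$\|\zeta\|_{1,2}^2\le C\Big(\|D_\delta\zeta\|_2^2+\|\xi\|_2^2+\int_{\rm seams}|\xi|^2+\|\eta\|_2^2+\int|b(s,0)|^2ds\Big).$$
By (3), the last two terms are at most $C\delta\|\zeta\|_{1,2}^2$. The trace inequality on the fixed patches bounds the third by $C\|\xi\|_2\|\xi\|_{1,2}$. Absorbing these terms gives, for small $\delta$,
$$\|\zeta\|_{1,2}\le C\big(\|D_\delta\zeta\|_2+\|\xi\|_2\big).\tag{6}$$

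**Step 2: duality.** On the fixed quilt $\Sigma_0$, solve $D^*\psi=\xi$ with the adjoint boundary conditions. Then $\|\psi\|_{1,2}\le C\|\xi\|_2$; for $k=1$, $\psi$ includes a real component. We have
$$\|\xi\|_2^2=\langle D\xi,\psi\rangle=\langle D(\xi+i\varphi b),\psi\rangle-\langle D(i\varphi b),\psi\rangle .$$
The first term is at most $\|D_\delta\zeta\|_2\|\psi\|_2$. In the second, $D(i\varphi b)$ is supported in $\{t\le\delta\}$ and has $L^2$ norm at most $C\|\zeta\|_{1,2}$. The trace inequality on the lines $t=\text{const}$ gives
$$\|\psi\|_{L^2(t\le\delta)}\le C\delta^{1/2}\|\psi\|_{1,2}.$$
Therefore $\|\xi\|_2\le C\|D_\delta\zeta\|_2+C\delta^{1/2}\|\zeta\|_{1,2}$. Together with (6), this gives, for small $\delta$,
$$\|\zeta\|_{1,2}\le C\|D_\delta\zeta\|_2.\tag{7}$$

**Step 3: interpolation.** Put $T=D_\delta(D\oplus\bar\partial)^{-1}$. By (F1) and (5), there is $C_1$ with $\|T\|_{L^r\to L^r}\le C_1$ for $4/3\le r\le4$. By (7), $\|Th\|_2\ge c\|h\|_2$ for some $c>0$.

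The operator $G=1-C_1^{-2}T^*T$ thus has norm at most $1-c^2/C_1^2$ on $L^2$, and at most 2 on $L^4$. By the Riesz–Thorin theorem, applied to its complexification, there are $p>2$ and $\kappa<1$, independent of $\delta$, with $\|G\|_{L^p\to L^p}\le\kappa$. Hence
$$(1-\kappa)\|h\|_p\le C_1^{-2}\|T^*Th\|_p\le C_1^{-1}\|Th\|_p .$$
Taking $h=(D\oplus\bar\partial)\zeta$ gives $\|\zeta\|_{1,p}\le C\|D_\delta\zeta\|_p$. Since $D_\delta$ has index 0, it is invertible. ∎

**Proposition 5.** *There is $\epsilon>0$ such that, for small $\delta$, $\mathcal F_\delta$ has exactly one zero $\zeta\in X^p_\delta$ with $\|\zeta\|_\infty\le\epsilon$. This zero is regular and satisfies $\|\zeta\|_{1,p}\le C\delta^{1/p}$.*

*Proof.* The error $\mathcal F_\delta(0)$ is supported on the thin strip, where it is $O(|m'(s)|)$. So $\|\mathcal F_\delta(0)\|_p\le C\delta^{1/p}$. From (3) and (4),
$$\|d\mathcal F_\delta(\zeta)-D_\delta\|\le C\|\zeta\|_{1,p},$$
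$$\|\mathcal F_\delta(\zeta)-\mathcal F_\delta(0)-D_\delta\zeta\|_p\le C\|\zeta\|_\infty\|\zeta\|_{1,p}.$$
By the first estimate and Proposition 4, $\zeta\mapsto\zeta-D_\delta^{-1}\mathcal F_\delta(\zeta)$ is a contraction of a $W^{1,p}$ ball of fixed small radius. So this ball contains a unique zero, and the zero is regular.

By the second estimate, any zero with $\|\zeta\|_\infty\le\epsilon$ satisfies
$$\|\zeta\|_{1,p}\le C\delta^{1/p}+C\epsilon\|\zeta\|_{1,p}.$$
For small $\epsilon$ this gives the stated bound and places $\zeta$ in the ball. ∎

Write $u_\delta$ for the resulting solution. It is smooth by (F2), has the same limits as $u$, and has index $k$ by Lemma 3.

## 5. Compactness

We first record the quantitative form of embeddedness. For $z=(z_0,z_1,z_1',z_2)$ and $\tilde z$ in $P$,
$$|z-\tilde z|\le C\big(|z_0-\tilde z_0|+|z_2-\tilde z_2|+|z_1-z_1'|+|\tilde z_1-\tilde z_1'|\big).\tag{8}$$
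Indeed, by transversality and compactness $z$ lies within $C|z_1-z_1'|$ of $\Gamma$, and the inverse of $\Gamma\to L_{02}$ is Lipschitz. If $\Gamma$ is empty, $|z_1-z_1'|$ is bounded below and (8) is trivial.

Cover $\Sigma_0$ by finitely many holomorphic charts and their translates along the ends. Arrange that each contains at most one seam, as a horizontal line, and use the collars near marked seams. These give charts on $\Sigma_\delta$ containing at most two seams.

**Lemma 6.** *There are $\hbar,r_0>0$ and $q>2$ with the following property. Let $w$ be a solution on $\Sigma_\delta$, $\delta\ge0$, and let $Q_0$ be a coordinate square of side at most $r_0$ with $E(w;Q_0)\le\hbar$. Then $h=1+|dw|$ satisfies*
$$(\operatorname{avg}_{Q_0/2}h^q)^{1/q}\le C(\operatorname{avg}_{Q_0}h^2)^{1/2}.$$

*Proof.* The equation reads $\partial_tw=J\partial_sw+O(1)$, so
$$C^{-1}h^2-C\le\omega(\partial_sw,\partial_tw)\le Ch^2.\tag{9}$$
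Let $Q\subset Q_0$ be a square with no side on a seam, and put $\ell=\int_{\partial Q}|dw|$. We claim the isoperimetric inequality
$$\int_Qw^*\omega\le C\ell^2.\tag{10}$$
Since $|\int_Qw^*\omega|\le C(\hbar+r_0^2)$, it suffices to treat $\ell\le\ell_0$, for a small fixed $\ell_0$.

Suppose that $Q$ meets both seams of a thin strip. The seam values of $w$ on the two vertical sides of $Q$ are points $z,\tilde z\in P$. Each of the four distances on the right of (8) is at most $\ell$. So $z$ and $\tilde z$ are joined in $P$ by a path of length $O(\ell)$. Use this path to redefine $w$ on the two seam segments in $Q$.

The seams cut $Q$ into three rectangles, and the boundary of each now maps to a loop of length $O(\ell)$. Cone off these loops in coordinate charts. The result is a Lipschitz map $w'$ that satisfies the seam conditions, equals $w$ outside $Q$, and has $|\int_Qw'^*\omega|\le C\ell^2$. If $Q$ meets one seam or none, the same construction works without (8).

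By (2), $\int_Qw^*\omega-\int_Qw'^*\omega$ lies in $\tau\mathbb Z$. Its absolute value is at most $C(\hbar+r_0^2+\ell_0^2)$. It therefore vanishes when these constants are small, and automatically if $\tau=0$. This proves (10).

Now let $Q$ have side $r$, with $2Q\subset Q_0$. By Fubini's theorem, some concentric square $Q'$ between $Q$ and $2Q$ has no side on a seam and satisfies $\int_{\partial Q'}|dw|\le Cr^{-1}\int_{2Q}h$. By (9), (10) and $h\ge1$,
$$\int_Qh^2\le C\int_{Q'}w^*\omega+Cr^2\le Cr^{-2}\Big(\int_{2Q}h\Big)^2 .$$
This is the hypothesis of (F3). ∎

**Proposition 7.** *Let $0\le\delta_\nu\to0$. Let $w_\nu$ be solutions on $\Sigma_{\delta_\nu}$ of index at most $k$ with fixed limits, nonconstant if $k=1$. Then there is a solution $u$ of index $k$ on $\Sigma_0$ such that $\sup|w_\nu-\hat u|\to0$, after passing to a subsequence and, if $k=1$, translating.*

*Proof.* The energies are bounded by (1) and (2).

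**Local limits.** Push the energy measures forward to $\Sigma_0$ by collapsing the thin strips, and pass to a weak limit. Let $B$ be its finite set of atoms of mass at least $\hbar$. Near every other point, Lemma 6 bounds $dw_\nu$ in $L^q$. So on the patches of $\Sigma_0\setminus B$ a subsequence converges, locally uniformly and weakly in $W^{1,q}_{\rm loc}$, to a map $u$ satisfying the equation.

Away from $B$, the Sobolev inequality shows that $w_\nu$ has oscillation $O(\delta_\nu^{1-2/q})$ on squares of side $2\delta_\nu$ in the thin strip. Its four seam values $z\in P$ therefore satisfy $|z_1-z_1'|\to0$. Hence $u$ satisfies the seam condition $L_{02}$. By (8), $w_\nu-\hat u\to0$ locally uniformly away from $B$, including on the thin strips.

By (F2), $u$ extends to a smooth solution on $\Sigma_0$. By lower semicontinuity, the limit measure has mass at least $E(u)+\hbar|B|$.

**The ends.** The same argument applies to translates of $w_\nu$ by a sequence going to infinity along an end, or by any sequence if $k=1$. It gives a Floer trajectory and a set $B$. Call the sequence of translations *essential* if, along a subsequence, the trajectory is nonconstant or $B\ne\emptyset$.

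By (2), the energies of Floer trajectories lie in finitely many cosets of $\tau\mathbb Z$. So each essential sequence carries a definite amount of energy. After passing to subsequences finitely many times, we obtain a maximal finite family of essential sequences that diverge from one another. Let $(u^j,B^j)$ be their limits. If $k=0$, include the untranslated limit in this list.

By maximality, a sequence diverging from all of these has only constant limits, with $B=\emptyset$. Thus for each $\epsilon>0$ there is $N$ such that, for large $\nu$, every cross-section of $w_\nu$ at distance at least $N$ from the chosen centres is uniformly $\epsilon$-close to a generator. Generators are isolated, so this generator does not change along a neck. The $u^j$ can therefore be concatenated to a map $u^\#$ with the same limits as $w_\nu$. If the list is empty, $u^\#$ is constant.

**No concentration.** Regularity gives $\operatorname{ind}u^\#=\sum_j\operatorname{ind}u^j\ge0$. The curvature terms in (1) converge by dominated convergence, so
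$$A(u^\#)+\hbar\sum_j|B^j|\le\liminf A(w_\nu).$$
If some $B^j$ were nonempty, (2) would force $\tau>0$ and $\operatorname{ind}w_\nu\ge\operatorname{ind}u^\#+2>k$. So all $B^j$ are empty.

**No breaking.** Now $w_\nu$ is uniformly close to the lift of a concatenation with suitable neck lengths, and hence homotopic to it. Thus
$$\sum_j\operatorname{ind}u^j=\operatorname{ind}w_\nu\le k .$$
Each essential limit is a nonconstant trajectory, so it has index at least 1. If $k=0$ there are none. If $k=1$ there is at most one. There is also at least one, since otherwise $w_\nu$ would be homotopic to a constant and have zero energy. In both cases there is a single piece $u$, it has index $k$, and the convergence is uniform. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* We first show:

(∗) If $u$ has index $k$, $\delta_\nu\to0$, and $w_\nu$ are solutions with $\sup|w_\nu-\hat u|\to0$, then $w_\nu=u_{\delta_\nu}$ for large $\nu$, up to translation if $k=1$.

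For $k=0$ this is Proposition 5. For $k=1$, fix a small $\sigma>0$. For large $\nu$, all translates of $w_\nu$ by at most $\sigma$ lie in the ball $\|\zeta\|_\infty\le\epsilon$. Since $\lambda(\partial_su)\ne0$, the function $\lambda(\xi)$ has opposite signs at the translates of $u$ by $\pm\sigma$, and hence at those of $w_\nu$. Some intermediate translate has $\lambda(\xi)=0$, and Proposition 5 applies to it. This proves (∗).

There are finitely many generators. Proposition 7 with $\delta_\nu=0$, together with (∗) for no marked seams, shows that $\mathcal M_0$ is finite. Choosing representatives if $k=1$, we obtain a map $\mathcal M_0\to\mathcal M_\delta$, $u\mapsto u_\delta$, for small $\delta$.

This map is injective for small $\delta$. Suppose that $u$ and $u'$ have the same image along a sequence $\delta_\nu\to0$. If $k=0$, the bound in Proposition 5 gives $u=u'$. If $k=1$, it shows that translates of $u'$ converge uniformly to $u$. The translations are bounded because $u$ is nonconstant, so $u$ is a translate of $u'$.

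For small $\delta$, every solution of index at most $k$, nonconstant if $k=1$, represents some $u_\delta$. Otherwise a sequence of counterexamples would contradict Proposition 7 and (∗). This proves surjectivity, and also regularity of these solutions. Constant trajectories are regular by Lemma 3 and (F1). Applying the case $k=1$ to each end completes the proof that the data on $\Sigma_\delta$ are regular. ∎

*Proof of Theorem 1.* Choose a smooth collar of the new seam of $S'$ that is standard on the ends, and a complex structure for which it is holomorphic. Choose regular data on $\Sigma_0=S'$ and mark the new seam. Then $\Sigma_\delta$ is the quilt $S$ with a particular complex structure.

Apply Theorem 2 with $k=0$ to $S'$, and with $k=1$ to the translation-invariant quilt over each end. The latter has zero, one or two marked seams. For small $\delta$, the bijection of generators identifies the Floer differentials of $S$ and $S'$, and identifies the chain maps $C\Phi_S$ and $C\Phi_{S'}$.

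If the definition of the invariants asks also for regularity in higher index, perturb the data on the fixed quilt $\Sigma_\delta$ slightly. By ordinary compactness and the implicit function theorem, this changes none of the counts. Passing to cohomology gives the isomorphisms $\Psi_e$ and the intertwining identity. No hypothesis on the minimal Maslov number of $L_{02}$ is needed, since the differentials of $S'$ agree with those of $S$ and so square to zero.

The symbol $[nd]$ records the difference of degrees when gradings are present. By Riemann–Roch, a patch $S_j$ with target $M_j$ contributes $\frac12\dim M_j\,(\#\mathcal E_+(S_j)-\chi(\overline S_j))$ to the degree of a relative invariant (cf. [WW1, Remark 3.12]). The removed strip contributes $n((d+1)-1)=nd$. ∎

**Remark (annuli).** Theorem 2 also holds for marked seams that are circles, which is the shrinking step in [WW1, Theorem 6.6]. The frames of §3 exist because $L_{02}$ is orientable. Estimate (5) follows for periodic $\eta$ by cutting it off after $N$ periods and letting $N\to\infty$. The operator $\bar\partial$ on the annulus has index zero, so it is again invertible. The rest of the proof is unchanged.

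## References

[B] N. Bottman, *Pseudoholomorphic quilts with figure eight singularity*, J. Symplectic Geom. 18 (2020); arXiv:1410.3834.

[BW1] N. Bottman, K. Wehrheim, *Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts*, Selecta Math. 24 (2018); arXiv:1503.03486.

[BW2] N. Bottman, K. Wehrheim, *Adiabatic Fredholm theory*, arXiv:2412.01779.

[C] G. Cazassus, *Symplectic instanton homology: naturality, and maps from cobordisms*, arXiv:1710.03872.

[F] K. Fukaya, *Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor*, SIGMA (2025); arXiv:1706.02131.

[G] F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973), 265–277.

[Gi] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Ann. of Math. Studies 105, Princeton, 1983.

[LL] Y. Lekili, M. Lipyanskiy, *Geometric composition in quilted Floer theory*, Adv. Math. 236 (2013), 1–23, and corrigendum; arXiv:1003.4493.

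[M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189–206.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, AMS Colloquium Publications 52, 2004.

[Sa] D. Salamon, *Lectures on Floer homology*, IAS/Park City Math. Ser. 7 (1999), 143–229.

[Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, EMS, 2008.

[WW1] K. Wehrheim, C. Woodward, *Pseudoholomorphic quilts*, J. Symplectic Geom. 13 (2015); arXiv:0905.1369.

[WW2] K. Wehrheim, C. Woodward, *Floer cohomology and geometric composition of Lagrangian correspondences*, Adv. Math. 230 (2012), 177–228; arXiv:0905.1368.
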